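\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sz}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Multistability, oscillations and chaos\\ in merging-splitting models of animal group size}
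\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Niwa's model of animal group size, groups merge at a constant rate and split in two at a constant rate. For uniformly distributed fragments, solutions of finite mass are known to converge to equilibrium although detailed balance fails (Degond {\it et al.}, {\it J.~Nonl.~Sci.}~27 (2017) 379). We show that if the two rates are kept and only the law of the fragments is changed, then essentially any dynamics can occur, for both discrete and continuous sizes. Given an inward-pointing vector field on a ball of any dimension, we construct a strictly positive splitting law such that, for every large mass, the equation has a globally attracting invariant manifold on which it reduces to that vector field, up to a change of time unit and an arbitrarily small $C^1$ error. Thus a closed, binary coagulation-fragmentation equation can have any number of stable equilibria with the same mass, a stable periodic solution of large amplitude, or a strange attractor.
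\end{abstract}

\noindent{\bf Key words:} Coagulation-fragmentation, detailed balance, inertial manifold, periodic solutions, strange attractors.

\medskip\noindent{\bf AMS Subject classification:} 45J05, 92D50, 37L25, 37D45, 34C45.

\section{Introduction}

A basic question about coagulation-fragmentation equations is whether merging and splitting must eventually come into balance. Under detailed balance an entropy is available, and convergence to equilibrium is known for broad classes of rates \cite{AB,LM,Ca}.

Detailed balance fails in many applications. One of them is Niwa's model of fish schools \cite{Ni,MJS}, in which any two groups merge at a constant rate and each group splits in two at a constant rate, with uniformly distributed fragments. For the continuous-size version of this model and for a discrete variant, Degond, Liu and Pego \cite{DLP} used Bernstein functions to prove that every solution of finite mass tends to the unique equilibrium with that mass. Liu, Niethammer and Pego \cite{LNP} then showed that solutions with infinite mass and a power-law tail spread self-similarly. Convergence without detailed balance is also known for small mass \cite{FM} and for perturbations of constant coefficients \cite{BT}.

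These results leave open whether convergence is a property of binary merging and splitting as such. The question is raised by Pego and Vel\'azquez \cite{PV}, whose work is the closest to ours. They prove that Hopf bifurcations occur in a finite Becker-D\"oring system with an added atomization reaction, by which the largest cluster falls apart into monomers. The stability of the bifurcating orbits is not determined there. Oscillations have been computed in other models with shattering \cite{MKSTB,BMK,Ma} and studied in systems with injection and depletion \cite{NPSV}, and a search for chaos is proposed in \cite{BMK}. The chaos found in \cite{MP} for rescaled pure coagulation is of another kind, being encoded in the tails of data with infinite mass. For a closed system with positive binary rates, we know of no earlier proof that there can be a periodic solution, or two equilibria with the same mass.

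Here we answer the question in the negative, without changing either of Niwa's rates. We prove that the law of the fragments can be chosen so that the entire large-time dynamics, at every large mass, is that of a prescribed ordinary differential equation up to a small $C^1$ error. In particular there is no $H$-theorem for this class of models. The effect is macroscopic: the group size experienced by an average individual can oscillate forever by any prescribed factor.

Realizing arbitrary vector fields on invariant manifolds is an idea that goes back to Smale \cite{Sm} for competing species and Pol\'a\v{c}ik \cite{Po} for parabolic equations. Our finite-dimensional step borrows from its use for neural networks \cite{FN,Va}, and passes through a competition hierarchy like that of Tilman \cite{Ti}. The obstacle particular to our problem is that the nonlinearity is a fixed convolution and no reaction can be made fast or slow. We get around it by using the fact that, for numbers of very different orders of magnitude, addition acts like a maximum.

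The models are set out in section~\ref{s:model} and some tools in section~\ref{s:prelim}. Section~\ref{s:main} contains the statements of the theorems, which are proved in sections~\ref{s:rank}--\ref{s:cor}.

\section{Coagulation-fragmentation models with a general splitting law}\label{s:model}

\subsection{Discrete and continuous sizes}

We treat the two cases together. Let $\Sz=\{0,1,2,\dots\}$ or $\Sz=[0,\infty)$, with $dx$ denoting counting measure or Lebesgue measure, respectively. The coagulation coefficient is the constant $2$. A \emph{splitting law} is a symmetric Borel fragmentation coefficient $b\ge0$ whose overall rate is one:
\begin{equation}\label{e:rate}
\frac12\int_{0<x'<x}b(x',x-x')\,dx'=1
\end{equation}
for all $x\ge2$ in the discrete case, and all $x>0$ in the continuous case. Niwa's model has $b(x,x')=2/(x+x'-1)$, and Model C of \cite{DLP,LNP} has $b(x,x')=2/(x+x')$.

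Let $\xi_x$ be a random fragment of a group of size $x$, with law $\frac12b(x',x-x')\,dx'$. We put $\xi_x=0$ for the sizes that cannot split. The splitting operator $S$ acts on measures through
\[
\ip{Sg,\vp}=\ip{g,S^*\vp},\qquad S^*\vp(x)=\EE\big[\vp(\xi_x)+\vp(x-\xi_x)\big].
\]
The size distribution is a finite measure $F_t$ on $\Sz\setminus\{0\}$ such that, for bounded $\vp$ with $\vp(0)=0$,
\begin{equation}\label{e:CF}
\frac d{dt}\ip{F_t,\vp}=\iint\big(\vp(x+x')-\vp(x)-\vp(x')\big)F_t(dx)F_t(dx')+\ip{F_t,S^*\vp-\vp}.
\end{equation}

\subsection{An equation for probability measures}

Write $m_k$ for the $k$th moment of $F_t$. Since $\dot m_0\le m_0-m_0^2$, the condition $m_0\le1$ is preserved, and it holds for all stationary and periodic solutions. We impose it throughout. Adding empty groups, we identify $F_t$ with the probability measure $f=F_t+(1-m_0)\delta_0$ on $\Sz$. Then \eqref{e:CF} becomes
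\begin{equation}\label{e:f}
\dot f=\cQ(f):=f*f+Sf-3f .
\end{equation}

Let $\cM$ be the Banach space of signed measures on $\Sz$ with norm $\|g\|_{\cM}=\ip{|g|,1+x^2}$. The phase space for mass $\rho>0$ is
\[
\cS_\rho=\{f\in\cM:\ f\ge0,\ \ip{f,1}=1,\ \ip{f,x}=\rho\}.
\]
The map $\cQ$ is a continuous quadratic polynomial on $\cM$, so \eqref{e:f} is locally well posed. Picard iteration for $e^{3t}f$ preserves positivity, the two linear constraints are preserved, and $\dot m_2\le2\rho^2$. Hence \eqref{e:f} defines a global semiflow on $\cS_\rho$. In the same way a finite third moment stays finite.

\section{Preliminaries}\label{s:prelim}

We write $D^+$ for the upper right derivative in time. The logarithmic norm of a bounded operator is $\mu(A)=\lim_{t\downarrow0}(\|I+tA\|-1)/t$. It is subadditive, it is at most $\|A\|$, and $\dot U=AU+h$ implies $D^+\|U\|\le\mu(A)\|U\|+\|h\|$.

We will use the following device, which we call \emph{triangular summation}. Suppose seminorms $s_1,\dots,s_n$ satisfy $s_i(Ag)\le a\,s_i(g)+C\sum_{i'<i}s_{i'}(g)$, and let $a'>a$. If $\kappa_0>0$ is small, depending only on $n$, $C$ and $a'-a$, then $s=\sum_i\kappa_0^is_i$ satisfies $s(Ag)\le a's(g)$. The same applies to inequalities for $D^+s_i$.

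A closed subset $\cA$ of a Banach space is forward invariant for a locally Lipschitz vector field $V$ if and only if ${\rm dist}(f+tV(f),\cA)=o(t)$ as $t\downarrow0$ for each $f\in\cA$ \cite{Br}. If $\cA$ is convex, invariance therefore survives when we add to $V$ a locally Lipschitz term
\begin{equation}\label{e:relax}
a(f)\,(\bar f(f)-f),\qquad a(f)\ge0,\quad\bar f(f)\in\cA.
\end{equation}

Lastly we need a version of Hadamard's graph transform (cf.~\cite{Fe}) with explicit constants.

\begin{lemma}\label{l:graph}
Let $B'$ be a compact convex body with smooth boundary in a Euclidean space, and let $E$ be a Banach space. Let $\cT\subset B'\times E$ be closed and bounded, and suppose its section over each $y\in B'$ is convex and contains $0$. Consider
\[
\dot y=\cF(y,U),\qquad\dot U=\cG(y,U),
\]
where $\cF,\cG$ are bounded in $C^3$ on a uniform neighborhood of $\cT$. Assume:
\begin{itemize}
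\item[(i)] Solutions starting in $\cT$ stay there as long as $y\in B'$. At the points of $\cT$ over $\partial B'$, the outward normal component of $\cF$ has a positive lower bound.
\item[(ii)] On $\cT$ we have $\|\cF_y\|,\|\cF_U\|,\|\cG_y\|\le\beta$ and $\mu(\cG_U)\le-\lambda$, where $0<10\beta\le\lambda$.
\end{itemize}
Then there is a $C^1$ map $\Phi\colon B'\to E$ with $\|D\Phi\|\le2\beta/\lambda$ whose graph lies in $\cT$ and is tangent to the vector field. The graph lies in the closure of the union of the trajectories in $\cT$ that start with $U=0$. Along any solution in $\cT$, the quantity $e^{\lambda t/2}\|U-\Phi(y)\|$ is nonincreasing.
\end{lemma}

\begin{proof}
Transport the graph of $\Phi_0=0$ by the flow, discarding points that leave $\cT$. Suppose that at time $t$ the result is the graph of a $C^2$ map $\Phi_t$ on $B'$ with $\|D\Phi_t\|\le1$. For a further time of fixed length, the induced map of the base is a small Lipschitz perturbation of the identity that pushes $\partial B'$ outward. It is thus a diffeomorphism onto a set containing $B'$, and the graph property persists.

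The graphs satisfy $\partial_t\Phi_t+D\Phi_t\,\cF=\cG$. Put $A=\cF_y+\cF_UD\Phi_t$ and $A'=\cG_U-D\Phi_t\cF_U$, so that $\|A\|\le2\beta$ and $\mu(A')\le\beta-\lambda$. Differentiating the equation, we find that along trajectories
\begin{gather*}
\frac d{dt}D\Phi_t=\cG_y+\cG_UD\Phi_t-D\Phi_tA,\qquad
\frac d{dt}\partial_t\Phi_t=A'\partial_t\Phi_t,\\
\frac d{dt}D^2\Phi_t=A'D^2\Phi_t-D^2\Phi_t(A\cdot,\cdot)-D^2\Phi_t(\cdot,A\cdot)+O(1).
\end{gather*}
The first equation gives $\|D\Phi_t\|\le2\beta/\lambda<1$, so the construction continues for all time. By the second, $\Phi_t$ converges uniformly to a limit $\Phi$ and $\partial_t\Phi_t\to0$. By the third, $D^2\Phi_t$ stays bounded, so by interpolation the convergence holds in $C^1$. Hence $D\Phi\,\cF=\cG$ on the graph of $\Phi$.

For a solution in $\cT$, the difference $e=U-\Phi(y)$ satisfies
\[
\dot e=\Big(\int_0^1(\cG_U-D\Phi\,\cF_U)(y,\Phi(y)+se)\,ds\Big)e .
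\]
The sections of $\cT$ are convex, so this operator has logarithmic norm at most $-\lambda/2$.
\end{proof}

\section{Main results}\label{s:main}

For $u\in\R^{d+1}$ write $\Sigma u=u_0+\dots+u_d$, and let $\Delta=\{y\in\R^{d+1}:y\ge0,\ \Sigma y=1\}$, where $d\ge1$. Vector fields on subsets of $\Delta$ are understood to be tangent to the plane $\Sigma y=1$. All results hold for both choices of $\Sz$.

\begin{theorem}\label{t:main} (Arbitrary dynamics with constant rates)
Let $B$ be a compact convex body with smooth boundary in the relative interior of $\Delta$, and let $X$ be a $C^1$ vector field on $B$ that points strictly inward on $\partial B$. Let $\vartheta_0,\dots,\vartheta_d$ be positive $C^1$ probability densities on $[0,1]$, symmetric about $\frac12$, and let $\delta>0$.

Then there exist a splitting law $b$, disjoint sets of sizes $C_0,\dots,C_d$, and constants $\nu\in(0,\delta)$ and $b_0,b_1,\lambda_0,\rho_0>0$ such that
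\begin{equation}\label{e:bbound}
\frac{b_0}{x+x'}\le b(x,x')\le\frac{b_1}{x+x'},
\end{equation}
the law of $\xi_x/x$ tends weakly to $\vartheta_j(r)\,dr$ as $x\to\infty$ in $C_j$, and the following holds. For every $\rho\ge\rho_0$ there are a $C^1$ embedding $\Gamma\colon B\to\cS_\rho$ and an inward-pointing vector field $Y$ with $\|Y-X\|_{C^1(B)}<\delta$ such that:
\begin{itemize}
\item[(i)] If $\dot y=\nu Y(y)$, then $\Gamma(y(t))$ solves \eqref{e:f}.
\item[(ii)] The coordinates approximate the proportions of groups in the sets $C_j$: we have $|\Gamma(y)(C_j)-y_j|<\delta$ for all $y\in B$ and all $j$.
\item[(iii)] For every solution $f(t)$ of \eqref{e:f} in $\cS_\rho$, there is a solution of $\dot y=\nu Y(y)$ in $B$, defined for large $t$, with $\|f(t)-\Gamma(y(t))\|_{\cM}=O(e^{-\lambda_0t})$.
\item[(iv)] If a compact invariant set of $Y$ is asymptotically stable, then its image under $\Gamma$ is asymptotically stable in $\cS_\rho$.
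\end{itemize}
\end{theorem}

The splitting law does not depend on $\rho$. If all $\vartheta_j$ equal $1$, the construction makes $\xi_x/x$ asymptotically uniform as $x\to\infty$ through all sizes. So arbitrary dynamics occurs even when large groups split, in the weak sense, as in Niwa's model.

The size scale used in \cite{Ni,DLP} is the mean group size per individual, $x_{\rm av}=m_2/m_1$. At the equilibrium of Model C it equals $6\rho$.

\begin{theorem}\label{t:cor} (Multistability, oscillations and chaos)
Each of the following occurs for some splitting law satisfying \eqref{e:bbound}, simultaneously for all sufficiently large $\rho$.
\begin{itemize}
\item[(a)] Given $k\ge1$, there are exactly $2k-1$ equilibria in $\cS_\rho$, and $k$ of them are asymptotically stable.
\item[(b)] Given $A>7$, there is exactly one equilibrium in $\cS_\rho$, and it is unstable. Every solution in $\cS_\rho$ that does not converge to it approaches one asymptotically stable periodic orbit. On this orbit $\min x_{\rm av}<7\rho$ and $\max x_{\rm av}>A\rho$.
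\item[(c)] Given a hyperbolic attractor of a smooth flow in $\R^d$, there is an asymptotically stable compact invariant set in $\cS_\rho$ on which the flow is orbit equivalent to the flow on that attractor.
\end{itemize}
\end{theorem}

In case (b), no functional can decrease strictly along all nonstationary solutions. In case (c) one may take, for example, a suspension of the Smale--Williams solenoid.

\begin{remark}
The splitting laws we construct are neither homogeneous nor, in the continuous case, smooth. We make no claim about homogeneous laws or about small mass.
\end{remark}

The proof has three stages. In section~\ref{s:rank} we study a finite system in which each group carries a rank and merging retains the larger rank, and we build $X$ into its slow dynamics. In section~\ref{s:law} we define the rank of a size through the order of magnitude of its distance to a lattice $N\mathbb Z$, and we construct a splitting law under which ranks nearly obey the finite system. In section~\ref{s:contract} we show that everything else in the size distribution is contracted, at a rate independent of the number of ranks and of the mass. These facts are combined in section~\ref{s:proof}, and Theorem~\ref{t:cor} is deduced in section~\ref{s:cor}.

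\section{Prescribed dynamics in a ranked system}\label{s:rank}

Let $\tau>0$, and suppose that numbers $J_{lk}$ satisfy
\begin{equation}\label{e:J}
1\ge J_{l1}\ge\dots\ge J_{lL}\ge2\tau,\qquad 0\le l\le L.
\end{equation}
For each $l$ there is then a random variable $Z\in\{0,\dots,L\}$ with
\begin{equation}\label{e:Z}
\PP_l(Z\ge k)=\frac{J_{lk}}{1+\one_{l<k}}\quad(1\le k\le L),\qquad\text{so that}\quad\PP_l(Z=L)\ge\tau.
\end{equation}
Imagine that a merger retains the larger rank, and that a group of rank $l$ splits into groups of ranks $Z$ and $\max(Z,l)$. If $p_l$ is the proportion of rank $l$ and $P_k=\sum_{l\ge k}p_l$, the analogue of \eqref{e:f} is
\begin{equation}\label{e:rank}
\dot P_k=-P_k^2+\sum_{l=0}^Lp_lJ_{lk},\qquad1\le k\le L.
\end{equation}
We write this system as $\dot p=V(p)$ on the hyperplane $\sum p_l=1$. Our aim in this section is to choose $L$ and $J$.

\subsection{Approximation of the vector field}

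We may assume that $X$ is smooth. Fix an interior point $y^0$ of $B$ and put $B_s=y^0+(1+s)(B-y^0)$. Extend $X$ to $\Delta$ by interpolating with $y^0-y$ in a thin collar outside $B$. Then $X=y^0-y$ near $\partial\Delta$, and for some $s_0>0$,
\begin{equation}\label{e:inward}
\text{$X$ points strictly into $B_s$ on $\partial B_s\cap\Delta$, for all $s\ge-s_0$.}
\end{equation}
Fix $0<\alpha<\min(\delta/4,1/10)$ and set
\[
\kappa=1-\alpha,\qquad c_*=1-3\alpha,\qquad\tau=\alpha^2/4,\qquad\mathcal U=\{u\in\R^{d+1}:u\ge0,\ \Sigma u\le1\}.
\]
Consider numbers $\iota\in(0,1]$ and $w_{mj}\in[0,\kappa]$, and affine functions $h_m$ with
\begin{equation}\label{e:h}
\alpha^2/2<h_1<\dots<h_M<\alpha^2\quad\text{on }\mathcal U.
\end{equation}
For $z=(z_1,\dots,z_M)$ with $z_m\in\R^{d+1}$, and for $y\in\Delta$, define
\begin{gather*}
W_j(z)=\iota y^0_j+\sum_mw_{mj}z_{mj},\qquad
H_m^*(y)=h_m(\kappa c_*y)^{1/2},\qquad z_m^*(y)=\frac{\kappa c_*y}{2H_m^*(y)},\\
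\hat X(y)=\iota^{-1}\big(W-(\Sigma W)y\big)\big|_{z=z^*(y)}.
\end{gather*}

\begin{lemma}\label{l:approx}
These data can be chosen so that $\hat X$ is arbitrarily close to $X$ in $C^1(\Delta)$.
\end{lemma}

\begin{proof}
The functions $G_j=(X_j-y_j^0+y_j)/y_j$ are smooth on $\Delta$, and $\sum_jy_jG_j=0$. We compute
\[
\hat X_j=y_j^0-y_j+y_j\Big(\hat G_j-\sum_iy_i\hat G_i\Big),\qquad
\hat G_j=\frac{\kappa c_*}{2\iota}\sum_m\frac{w_{mj}}{H^*_m}.
\]
So it is enough to make $\hat G_j$ close to $G_j$. The field $\hat X$ is unchanged if we add one constant to all the $w_{mj}$, or multiply $\iota$ and all the $w_{mj}$ by one positive factor. We may therefore take $\iota=1$ and allow arbitrary real $w_{mj}$.

Polynomials are dense in $C^1$ and are spanned by the powers $(a\cdot u)^k$ of linear forms. Given such a power, take distinct $t_0,\dots,t_k\in(\alpha^2/2,\alpha^2)$ and solve the Vandermonde system
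\[
\binom{-1/2}{r}\sum_{i=0}^kA_i\,t_i^{-1/2-r}=\one_{r=k},\qquad0\le r\le k.
\]
By the binomial series, $s^{-k}\sum_iA_i(t_i+s\,a\cdot u)^{-1/2}\to(a\cdot u)^k$ in $C^1(\mathcal U)$ as $s\to0$. We use disjoint sets of nodes $t_i$ for the finitely many powers needed. For small $s$, the functions $t_i+s\,a\cdot u$ can then be listed so that \eqref{e:h} holds.
\end{proof}

We fix a choice for which $\|\hat X-X\|_{C^1(\Delta)}<\delta/2$ and $\hat X$ also satisfies \eqref{e:inward}.

\subsection{Choice of the ranks}

Let $\sigma>0$ be small and put $K=\lceil\sigma^{-2}\rceil$. In the rest of this section, all constants are independent of $\sigma$. From the highest rank downward, we arrange
\[
\text{spacer }1,\ \text{probe }1,\ \dots,\ \text{spacer }M,\ \text{probe }M,\ \text{spacer }M+1,\ \text{block }1,\ \dots,\ \text{block }K,\ \text{rank }0.
\]
A spacer is a single rank. A probe or a block consists of $d+1$ consecutive ranks, said to be of types $0,\dots,d$ in increasing order. The blocks will hold most of the groups. Since the types are finely interlaced there, they compete almost neutrally, and their proportions store $y$. The probes will evaluate the functions $z_m^*(y)$.

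To each rank $l$ we attach a vector $u^l\in\mathcal U$. With $\mathbf e_j$ the $j$th unit vector,
\[
u^l=\sigma\iota y^0+\begin{cases}\kappa\,\mathbf e_j&\text{if $l$ has type $j$ in a block},\\ w_{mj}\mathbf e_j&\text{if $l$ has type $j$ in probe $m$},\\0&\text{otherwise}.\end{cases}
\]
To each rank $k\ge1$ we attach an affine function. With $h_{M+1}=\alpha^2$,
\[
A_k(u)=\begin{cases}u_j/K&\text{if $k$ has type $j$ in a block},\\ \sigma u_j&\text{if $k$ has type $j$ in a probe},\\ h_1(u)&\text{if $k$ is spacer $1$},\\ h_{m+1}(u)-h_m(u)-\sigma\Sigma u&\text{if $k$ is spacer $m+1$}.\end{cases}
\]
Set $J_{lk}=\sum_{k'\ge k}A_{k'}(u^l)$. For small $\sigma$ all $A_k$ are nonnegative on $\mathcal U$, and $J_{l1}\le\alpha^2+\kappa+\sigma\le1$. Thus \eqref{e:J} holds. Since the $A_k$ are affine, \eqref{e:rank} is equivalent to
\[
\dot p_k=A_k(u)-(P_k+P_{k+1})p_k\quad(k\ge1),\qquad u=\sum_lp_lu^l,\qquad P_{L+1}=0 .
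\]

Let $H_m$ be the total proportion above probe $m$, and $Q_0$ the total above block $1$. Let $\sigma z_m$ and $\beta_i/K$ be the vectors of proportions in probe $m$ and in block $i$. Then $(Q_0,H,z,\beta)$ are affine coordinates for $p$. We write $\ip{\cdot}$ for the average over $i=1,\dots,K$, and put
\[
n_i=\Sigma\beta_i,\qquad Q_i=Q_0+\frac{n_1+\dots+n_i}K,\qquad\Theta_i=Q_{i-1}+Q_i,\qquad c=\ip n.
\]
Then $u=\kappa\ip\beta+\sigma W(z)$, and the system reads
\begin{equation}\label{e:sys}
\begin{aligned}
\dot Q_0&=\alpha^2-Q_0^2,&\dot\beta_i&=u-\Theta_i\beta_i+K^{-1}E(\beta_i),\\
\dot H_m&=h_m(u)-H_m^2,\qquad&\dot z_m&=u-2H_mz_m-\sigma E'(z_m).
\end{aligned}
\end{equation}
Here $E_j(a)=a_j\sum_{j'}{\rm sgn}(j-j')a_{j'}$ and $E'_j(a)=a_j(a_j+2\sum_{j'>j}a_{j'})$. Because $\Sigma E=0$,
\begin{equation}\label{e:tot}
\dot c=c(\kappa-2Q_0-c)+\sigma\Sigma W,\qquad
\dot Q_i=\alpha^2+\frac iK\Sigma u-Q_i^2,\qquad
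\dot n_i=\Sigma u-\Theta_in_i.
\end{equation}
Without the terms $\sigma W$, these equations have the equilibrium
\[
c=c_*,\qquad Q_i^*=(\alpha^2+\kappa c_*i/K)^{1/2},\qquad n_i^*=\kappa c_*/\Theta_i^*,
\]
where $2\alpha\le\Theta_i^*\le2$ and $\ip{n^*}=c_*$. We define a slow variable $y$ and a fast variable $v$ by
\[
y=\frac{\ip{n^*\beta}}{\ip{n^*n}},\qquad\omega_i=\beta_i-n_iy,\qquad
v=\big(Q_0-\alpha,\ n-n^*,\ \omega,\ H-H^*(y),\ z-z^*(y)\big).
\]
Then $\Sigma y=1$, and $v$ ranges over the linear space defined by $\Sigma\omega_i=0$ and $\ip{n^*\omega}=0$.

The inverse map $p=\Psi(y,v)$ is affine in $v$. For $y\in\Delta$ and bounded $v$, its derivative is bounded from the maximum norm to the $\ell^1$ norm $|\cdot|_1$, uniformly in $\sigma$. By \eqref{e:h}, $\Psi(y,0)$ is a probability vector for $y\in\Delta$ when $\sigma$ is small.

Using $u-(\Sigma u)y=\kappa\ip\omega+\sigma(W-(\Sigma W)y)$ and $n_i^*\Theta_i^*=\kappa c_*$, we obtain
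\begin{align}
\ip{n^*n}\,\dot y&=-\ip{n^*(\Theta-\Theta^*)\omega}+\sigma c_*\big(W-(\Sigma W)y\big)+K^{-1}\ip{n^*E(\beta)},\label{e:y}\\
\dot\omega_i&=-\Theta_i\omega_i+\kappa\ip\omega+\sigma\big(W-(\Sigma W)y\big)+K^{-1}E(\beta_i)-n_i\dot y.\label{e:om}
\end{align}
We set $\nu=\sigma\iota c_*/\ip{(n^*)^2}$, which is comparable to $\sigma$.

\subsection{Slow and fast dynamics}

\begin{lemma}\label{l:normal}
There are $\lambda_1,r_0>0$ and a norm $|v|$, equivalent to the maximum norm uniformly in $\sigma$, such that for $y\in\Delta$ and $|v|\le r_0$ the system takes the form
\[
\dot y=\nu\hat X(y)+\cR_1,\qquad\dot v=\Lambda(y)v+\cR_2.
\]
Here $\Lambda$ is bounded in $C^1$, $\mu(\Lambda(y))\le-\lambda_1$, and
\begin{gather*}
|\cR_1|+|\partial_y\cR_1|\le C(\sigma+|v|)^2,\qquad|\cR_2|+|\partial_y\cR_2|\le C(\sigma+|v|^2),\\
|\partial_v\cR_1|+|\partial_v\cR_2|\le C(\sigma+|v|).
\end{gather*}
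\end{lemma}

\begin{proof}
The right-hand sides are built from averages, products and fixed smooth functions, so their derivatives in the maximum norm are bounded independently of $K$. The estimates for $\cR_1$ can be read off from \eqref{e:y}.

Now drop the terms containing $\sigma W$, $\sigma E'$ and $K^{-1}E$. Then every point with $v=0$ is an equilibrium, and $\dot y=O(|v|^2)$. Let $\Lambda(y)$ be the linearization of the resulting equation for $v$ at $v=0$. Taylor's formula gives the estimates for $\cR_2$.

Denote deviations from equilibrium by tildes, so that $\tilde u=\kappa(\tilde cy+\ip\omega)$. The system $\dot v=\Lambda(y)v$ implies
\begin{gather*}
\dot{\tilde Q}_0=-2\alpha\tilde Q_0,\qquad\dot{\tilde c}=-c_*\tilde c-2c_*\tilde Q_0,\qquad
\dot{\tilde Q}_i=-2Q_i^*\tilde Q_i+\tfrac iK\kappa\tilde c,\\
\dot{\tilde n}_i=-\Theta_i^*\tilde n_i-n_i^*\tilde\Theta_i+\kappa\tilde c,\qquad
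\dot\omega_i=-\Theta_i^*\omega_i+\kappa\ip\omega,\\
\dot{\tilde H}_m=-2H_m^*\tilde H_m+Dh_m\,\tilde u,\qquad
\dot{\tilde z}_m=-2H_m^*\tilde z_m-2\tilde H_mz_m^*+\tilde u.
\end{gather*}
Let $\bar n=\kappa c_*/(2\alpha)\ge\max_in_i^*$. The constraint on $\omega$ gives $\ip\omega=\ip{(1-n^*/\bar n)\omega}$. Hence
\begin{equation}\label{e:doeblin}
D^+\ip{n^*|\omega|}\le-\kappa c_*\ip{|\omega|}+\kappa c_*\ip{(1-n^*/\bar n)|\omega|}=-2\alpha\ip{n^*|\omega|}.
\end{equation}
It follows that each of the eight seminorms
\[
|\tilde Q_0|,\quad|\tilde c|,\quad\max|\tilde Q_i|,\quad\max|\tilde n_i|,\quad\ip{n^*|\omega|},\quad\max|\omega_i|,\quad\max|\tilde H_m|,\quad\max|\tilde z_m|
\]
decays at rate at least $\alpha$, up to a bounded multiple of those before it. Triangular summation gives the required norm.
\end{proof}

The next lemma makes this description global, and allows for an error in the equation.

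\begin{lemma}\label{l:global}
There is $R_0$ such that the following holds for small $\sigma$. If $p(t)$ is a $C^1$ path of probability vectors with $|\dot p-V(p)|_1\le\sigma^3/K$, then $|v|\le R_0\sigma$ and $y\in B_{-s_0}$ for all large $t$.
\end{lemma}

\begin{proof}
Equations \eqref{e:sys} and \eqref{e:tot} hold with errors at most $\sigma^3$, all their unknowns are nonnegative, and $u\in\mathcal U$. Each assertion below holds for all sufficiently large $t$, with constants independent of the path.

1. From \eqref{e:sys} and \eqref{e:h} we get $Q_0=\alpha+O(\sigma)$ and $H_m\ge\alpha/2$, and then $z=O(1)$. So $\iota\le\Sigma W\le C$, and
\[
c(c_*-C\sigma-c)+\sigma\iota/2\le\dot c\le c(c_*+C\sigma-c)+C\sigma.
\]
Therefore $c=c_*+O(\sigma)$ and $\Sigma u=\kappa c_*+O(\sigma)$.

2. Now $\dot Q_i=-(Q_i+Q_i^*)(Q_i-Q_i^*)+O(\sigma)$. Thus $Q_i=Q_i^*+O(\sigma)$, and by \eqref{e:tot} also $n_i=n_i^*+O(\sigma)$. In particular $y\in\Delta$ is defined, and $\beta$ and $\omega$ are bounded.

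3. By \eqref{e:y}, $\dot y=O(\sigma)$. By \eqref{e:om}, $\dot\omega_i=-\Theta_i^*\omega_i+\kappa\ip\omega+O(\sigma)$. The computation \eqref{e:doeblin} gives $\ip{n^*|\omega|}=O(\sigma)$, and then $\max|\omega_i|=O(\sigma)$.

4. Hence $u=\kappa c_*y+O(\sigma)$. Since $\dot y=O(\sigma)$, the equations for $H$ and $z$ yield in turn $H=H^*(y)+O(\sigma)$ and $z=z^*(y)+O(\sigma)$. This proves $|v|\le R_0\sigma$.

Finally $\dot y=\nu(\hat X(y)+O(\sigma))$ by Lemma~\ref{l:normal}. Since $\hat X$ satisfies \eqref{e:inward}, $y$ enters $B_{-s_0}$ and stays there.
\end{proof}

\section{Construction of the splitting law}\label{s:law}

Let $J$ be any array satisfying \eqref{e:J}, and assign to each rank $l$ a density $\vartheta_{j(l)}$ from the given list. Put
\[
\gamma_j=2\int_0^1r(1-r)\vartheta_j(r)\,dr=1-2\int_0^1r^2\vartheta_j(r)\,dr,\qquad\gamma=\min_j\gamma_j\in(0,\tfrac12).
\]
In this section and the next, constants depend only on $\tau$ and on the densities, except that $C_L$ may also depend on $L$. We take a large integer $q$, and then take $\rho$ large depending on $q$.

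\subsection{Ranks and fragments}

Set
\[
N=q^{2L},\qquad T_k=q^{2k-1}\quad(1\le k\le L),\qquad|x|_N={\rm dist}(x,N\mathbb Z).
\]
The \emph{rank} $l(x)$ of a size $x$ is the number of $k$ with $|x|_N>T_k$. Thus $\chi_k(x)=\one_{|x|_N\le T_k}$ is the indicator function of the sizes of rank less than $k$. We denote by $\Pi g\in\R^{L+1}$ the image of a measure $g$ under the rank map. For $0\le z\le L$, let $\pi_z$ be the uniform law on $\Sz\cap(0,q^{2z}]$.

A group of size $x<3N$ splits uniformly, as in Niwa's model. For $x\ge3N$, let $n=\lfloor x/N\rfloor$ and $l=l(x)$, and make two independent random choices:
\begin{itemize}
\item draw $Z$ according to \eqref{e:Z}, and then $\zeta$ with law $\pi_Z$;
\item draw $r$ with density $\vartheta_{j(l)}$, and then a binomial variable $I$ with parameters $n-2$ and $r$.
\end{itemize}
The two fragments are
\begin{equation}\label{e:frag}
\zeta+NI\qquad\text{and}\qquad x-\zeta-NI=(x-Nn+2N-\zeta)+N(n-2-I).
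\end{equation}
We let $b(\cdot,x-\cdot)$ be the sum of their densities. Then \eqref{e:rate} holds, and $b$ does not depend on $\rho$.

The densities $\vartheta_j$ are symmetric, so $n-2-I$ has the same law as $I$. Each fragment therefore has the law of
\begin{equation}\label{e:aNI}
a+NI,
\end{equation}
where $a\in(0,3N)$ is independent of $I$ and has a law that depends only on $x$ modulo $N$.

We use the scaled quantities
\[
\hat x=x/\rho,\qquad\eps=N/\rho,\qquad w(x)=(\hat x+\eps)^{-\theta}.
\]
The exponent $\theta\in(0,\frac12]$ will be fixed in Lemma~\ref{l:absorb}, depending only on the densities. Let $\|g\|_0=\ip{|g|,1}$, and define
\[
M_+(g)=\ip{|g|,\hat x^2},\qquad M_-(g)=\ip{|g|,w},\qquad
\Omega(g)=\sup_{m\ge1}\frac{\|g*\delta_{mN}-g\|_0}{(m\eps)^\theta},
\]
where $m$ runs over the integers. For large $\rho$, small sizes are controlled by
\begin{equation}\label{e:small}
|g|([0,3N))\le(4\eps)^\theta M_-(g)\le M_-(g)/(2q).
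\end{equation}

\begin{lemma}\label{l:S}
The law $b$ satisfies \eqref{e:bbound}, and $\xi_x/x$ converges in law to $\vartheta_{j(l)}(r)\,dr$ as $x\to\infty$ through sizes of rank $l$. Moreover, for all $x\in\Sz$ and $g\in\cM$,
\begin{gather}
S^*\hat x^2=(1-\gamma_{j(l(x))})\hat x^2+O(\eps(\hat x+\eps)),\qquad
S^*\hat x^3\le(1-\gamma)\hat x^3+C\eps(\hat x+\eps)^2,\label{e:Smom}\\
S^*w\le s_\theta w,\qquad s_\theta:=2\cdot4^\theta\max_j\int_0^1r^{-\theta}\vartheta_j(r)\,dr,\label{e:Sw}\\
\Omega(Sg)\le CM_-(g).\label{e:SOm}
\end{gather}
\end{lemma}

\begin{proof}
Let $x\ge3N$, and let $r_0<\dots<r_{n-2}$ be the order statistics of $n-1$ independent uniform variables on $[0,1]$. By the formula for their densities,
\[
\PP(I=i)=\frac{\EE\,\vartheta_{j(l)}(r_i)}{n-1},\qquad0\le i\le n-2.
\]
These numbers are comparable to $1/n$, and their total variation as a function of $i\in\mathbb Z$ is at most $C/n$. The density of $\zeta$ lies between $\tau/N$ and $1$ on $(0,N]$. So the density of $\zeta+NI$ is comparable to $1/x$, with constants depending on $N$, on its support $(0,N(n-1)]$. This interval contains $(0,x/2]$, and \eqref{e:bbound} follows by symmetry.

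The convergence in law and \eqref{e:Smom} follow from \eqref{e:aNI} and $\EE[I^m\,|\,r]=(nr)^m+O(n^{m-1})$. Next, $\EE[(1+I)^{-1}\,|\,r]\le1/((n-1)r)$ and $\hat x+\eps\le4(n-1)\eps$, so Jensen's inequality gives \eqref{e:Sw}. Finally, a shift by $mN$ changes the law of $a+NI$ in total variation by at most
\[
\min(2,Cm/n)\le C(m/n)^\theta\le C(m\eps)^\theta w(x).
\]
For $x<3N$ the corresponding bounds are immediate, since there $(4\eps)^{-\theta}\le w\le\eps^{-\theta}$. Integration against $|g|$ gives \eqref{e:SOm}.
\end{proof}

\subsection{Addition as a maximum}

The rank of a sum need not be the larger of the two ranks. Two summands may cancel modulo $N$, or may together just cross a threshold. Both events are rare if, at each scale $T_k$, the distribution consists of a part very close to $N\mathbb Z$ and a part that is well spread out. To measure this, define
\[
D_k(g)=\inf\Big\{\frac1{T_k}\int|x|_N\,g'(dx)+\sup_{a\in\R}\int e^{-|x-a|_N/T_k}g''(dx)\Big\},\qquad D(g)=q\max_kD_k(g),
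\]
where the infimum is over all decompositions $|g|=g'+g''$ with $g',g''\ge0$. Each $D_k$ is a seminorm bounded by $\|g\|_0$. It is monotone in $|g|$ and depends only on the image of $|g|$ modulo $N$.

If $z<k$, then $|x|_N\le T_k/q$ on the support of $\pi_z$. If $z\ge k$, then
\begin{equation}\label{e:spread}
\ip{\pi_z,\chi_k}\le\frac3q,\qquad
\sup_a\int e^{-|x-a|_N/T_k}\pi_z(dx)\le\frac{2T_k+1}{q^{2z}}\le\frac3q .
\end{equation}
Hence $D(\pi_z)\le3$ for all $z$.

\begin{lemma}\label{l:D}
For $f,g\in\cM$ put $D(f,g)=\|f\|_0D(g)+\|g\|_0D(f)$. Then
\begin{gather}
D(f*g)\le D(f,g),\qquad D(Sg)\le(1-\tfrac\tau2)D(g)+7\|g\|_0+M_-(g),\label{e:D}\\
\iint|\chi_k(x+x')-\chi_k(x)\chi_k(x')|\,|f|(dx)\,|g|(dx')\le\frac6qD(f,g).\label{e:max}
\end{gather}
\end{lemma}

\begin{proof}
Fix $k$ and decompositions of $|f|$ and $|g|$. For the first inequality, split $|f|*|g|$ into $f'*g'$ and $f''*|g|+f'*g''$.

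The integrand in \eqref{e:max} vanishes unless $|x|_N+|x'|_N>T_k$. On $f'\otimes g'$ we therefore bound it by $(|x|_N+|x'|_N)/T_k$. On $f''\otimes|g|$ we bound it by $\chi_k(x+x')+\chi_k(x)$ and use $\chi_k(x)\le3e^{-|x|_N/T_k}$. The term $f'\otimes g''$ is treated symmetrically.

It remains to bound $D_k(S|g|)$. Parents smaller than $3N$ contribute at most $M_-(g)/q$, by \eqref{e:small}. For the other parents, the fragments \eqref{e:frag} are congruent to $\zeta$ and $x-\zeta$. The first fragment contributes at most $3\|g\|_0/q$. So does the second on the event $Z\ge k$, by \eqref{e:spread}. The event $Z<k$ has probability at most $1-\tau$, and on it the second fragment lies within $T_k/q$ of $x$ modulo $N$. Transporting the decomposition of $|g|$, we bound this last contribution by $(1-\tau)e^{1/q}D_k(g)+\|g\|_0/q$. For large $q$ this proves \eqref{e:D}.
\end{proof}

\begin{lemma}\label{l:err}
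For $\ip{f,1}=1$ let $\cE(f)=\Pi\cQ(f)-V(\Pi f)$. If $f\in\cS_\rho$ and $\ip{g,1}=0$, then $\cE$ and its derivative satisfy
\begin{align*}
|\cE(f)|_1&\le C_Lq^{-1}\big(1+M_-(f)+D(f)\big),\\
|\cE'(f)g|_1&\le C_Lq^{-1}(1+D(f))\big(\|g\|_0+M_-(g)+D(g)\big).
\end{align*}
\end{lemma}

\begin{proof}
For $x\ge3N$ we have $S^*\chi_k(x)=\EE[\chi_k(\zeta)+\chi_k(x-\zeta)]$. For any $g\in\cM$, apply \eqref{e:max} to $g$ and to the law of $N-\zeta$ given $Z=z$, for each $z$. This allows us to replace $\chi_k(x-\zeta)$ by $\chi_k(x)\chi_k(\zeta)$. By \eqref{e:spread}, $\EE\chi_k(\zeta)=\PP_{l(x)}(Z<k)+O(1/q)$, and by \eqref{e:Z},
\[
\PP_{l(x)}(Z<k)\,(1+\chi_k(x))=1+\chi_k(x)-J_{l(x)k}.
\]
Together with \eqref{e:small}, this shows that the linear form
\[
\ell_k(g)=\ip{Sg,\chi_k}-\ip{g,1+\chi_k-J_{l(\cdot)k}}
\]
is bounded by $C_Lq^{-1}(\|g\|_0+M_-(g)+D(g))$. By \eqref{e:max}, the bilinear form $B_k(f,g)=\ip{f*g,\chi_k}-\ip{f,\chi_k}\ip{g,\chi_k}$ is bounded by $6D(f,g)/q$. With $p=\Pi f$ we have $\ip{f,\chi_k}=1-P_k$, and therefore
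\[
\ip{\cQ(f),\chi_k}=P_k^2-\sum_lp_lJ_{lk}+B_k(f,f)+\ell_k(f).
\]
Comparison with \eqref{e:rank} gives both estimates.
\end{proof}

\section{Contraction of the size distribution at fixed ranks}\label{s:contract}

We first choose, for each rank $l$, a measure $e_l\in\cS_\rho$ carried by sizes of that rank. Let $\zeta$ have law $\pi_l$ conditioned on having rank $l$, an event of probability at least $\frac12$. Let $I'$ be independent of $\zeta$ and uniform on $\{0,\dots,m-1\}$. The mean of $\zeta+NI'$ is at most $\rho$ for $m=\lfloor1/\eps\rfloor$, and at least $\rho$ for $m=\lceil3/\eps\rceil$. Let $e_l$ be a mixture of these two laws with mean $\rho$. It is supported in $\{\hat x\le4\}$, and $M_-(e_l)$, $\Omega(e_l)$ and $D(e_l)$ are bounded by an absolute constant.

\begin{lemma}\label{l:absorb}
There are $\theta\in(0,\frac12]$ and constants $K_1,\dots,K_4$ such that the closed convex set
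\[
\cA=\{f\in\cS_\rho:\ M_+(f)\le K_1,\ M_-(f)\le K_2,\ \Omega(f)\le K_3,\ D(f)\le K_4\}
\]
contains every $e_l$, is forward invariant, and is entered by every solution in $\cS_\rho$. For solutions starting in $\cA$, the four inequalities are strict at positive times.

The set $\cA'=\{f\in\cA:\ip{f,\hat x^3}\le K_5\}$ is also closed, convex and forward invariant, and contains every $e_l$, for a suitable $K_5$. The constants $K_1$ and $K_5$ depend only on $\gamma$.
\end{lemma}

\begin{proof}
By \eqref{e:Smom},
\begin{equation}\label{e:M2}
\dot M_+=2-\ip{f,\gamma_{j(l(x))}\hat x^2}+O(\eps)\le3-\gamma M_+.
\end{equation}
Take $K_1=16+4/\gamma$. When $M_+\le K_1$, the Cauchy--Schwarz inequality and $\ip{f,\hat x}=1$ give $f(\{\hat x\ge\frac12\})\ge1/(4K_1)$. Since $w$ is decreasing, and $w\le2$ for $\hat x\ge\frac12$, it follows that
\[
M_-(f*f)\le\Big(1-\frac1{4K_1}\Big)M_-(f)+2.
\]
As $s_\theta\to2$ when $\theta\to0$, we can fix $\theta$ with $s_\theta\le2+1/(8K_1)$.

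Every continuous seminorm $s$ satisfies $D^+s(f)\le s(f*f+Sf)-3s(f)$. We use this with \eqref{e:Sw}, \eqref{e:SOm}, \eqref{e:D} and $\Omega(f*f)\le\Omega(f)$. When $M_+\le K_1$, we obtain
\[
\dot M_-\le2-\frac{M_-}{8K_1},\qquad D^+\Omega\le CM_--2\Omega,\qquad D^+D\le7+M_--\frac\tau2D .
\]
The first assertions follow by choosing $K_2$ large, and then $K_3$ and $K_4$. In $\cA$, \eqref{e:Smom} gives $\frac d{dt}\ip{f,\hat x^3}\le6K_1+1-\gamma\ip{f,\hat x^3}$. So we may take $K_5=64+(6K_1+1)/\gamma$. The set $\cA'$ is closed by Fatou's lemma.
\end{proof}

The linearization of $\cQ$ at $f$ is $\cK-3$, where $\cK g=2f*g+Sg$. We now show that it is dissipative on
\[
\cM_0=\{g\in\cM:\ \Pi g=0,\ \ip{g,x}=0\}.
\]
We first contract weak seminorms of Zolotarev type \cite{Zo}, taken along residue classes. We then pass to total variation, in the manner of a Doeblin--Fortet inequality.

\begin{lemma}\label{l:contract}
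There are constants $\lambda_2,C>0$ and a norm $\|\cdot\|$ on $\cM$, with
\[
C^{-1}\|g\|\le M_-(g)+M_+(g)+D(g)\le C\|g\|,
\]
such that for all $f\in\cA$,
\[
\|\cK g\|\le C\|g\|\quad(g\in\cM),\qquad\|\cK g\|\le(3-2\lambda_2)\|g\|\quad(g\in\cM_0).
\]
\end{lemma}

\begin{proof}
1. \emph{Weak seminorms.} Let $\nabla\vp(x)=\vp(x+N)-\vp(x)$, and define
\[
[g]_0=\sup_\psi\ip{g,\psi},\qquad[g]_1=\sup_\psi\ip{g,\hat x\psi},\qquad[g]_2=\sup_\vp\ip{g,\vp}.
\]
Here $\psi$ ranges over $N$-periodic Borel functions with $|\psi|\le1$, and $\vp$ over Borel functions that vanish on $[0,2N)$ and satisfy $|\nabla^2\vp|\le\eps^2$. By summation, such $\vp$ satisfy
\begin{equation}\label{e:phi}
|\vp|\le\hat x^2/2,\qquad|\nabla\vp|\le\eps\hat x.
\end{equation}
Thus the three seminorms, like $\|g\|_0$, are bounded by $C(M_-+M_+)$.

Suppose that a function $\phi$ satisfies $|\nabla^2\phi|\le A\eps^2$ everywhere and $|\phi|+\eps^{-1}|\nabla\phi|\le A'$ on $[0,N)$. On each residue class, subtract the affine function that agrees with $\phi$ at the first two points. This yields
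\begin{equation}\label{e:dual}
|\ip{g,\phi}|\le A[g]_2+A'([g]_0+[g]_1).
\end{equation}

2. \emph{Merging in the weak seminorms.} The adjoint of $g\mapsto f*g$ maps $\phi$ to $\int\phi(\cdot+x')f(dx')$, and it commutes with $\nabla$. Using $\ip{f,\hat x}=1$, $M_+(f)\le K_1$, \eqref{e:phi} and \eqref{e:dual}, we get
\[
[f*g]_0\le[g]_0,\qquad[f*g]_1\le[g]_1+[g]_0,\qquad[f*g]_2\le[g]_2+C([g]_0+[g]_1).
\]

3. \emph{Splitting in the weak seminorms.} Let $g\in\cM_0$, and let $\bar\psi$ be the mean of $\psi$ over a period. If $Z=L$, then $\zeta$ is uniform modulo $N$. So for $x\ge3N$,
\[
S^*\psi(x)=\EE\psi(\zeta)+\PP(Z=L)\bar\psi+\EE[\psi(x-\zeta)\one_{Z<L}].
\]
The right-hand side is periodic and is defined for all $x$. Its first two terms depend only on the rank, so they are annihilated by $g$. The third is bounded by $1-\tau$. By \eqref{e:small},
\[
[Sg]_0\le(1-\tau)[g]_0+C\eps^\theta M_-(g).
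\]

Since $\EE I=(n-2)/2$, we have, uniformly for $x\in\Sz$,
\[
S^*(\hat x\psi)=\tfrac12\hat x\,\EE[\psi(\zeta)+\psi(x-\zeta)]+O(\eps)=\tau\bar\psi\,\hat x+\hat x\psi_1+O(\eps),
\]
where $\psi_1$ is periodic and $|\psi_1|\le1-\tau$. As $\ip{g,\hat x}=0$, this gives
\[
[Sg]_1\le(1-\tau)[g]_1+C\eps\|g\|_0.
\]

Increasing $x$ by $N$ adds one Bernoulli trial to $I$ in \eqref{e:aNI} and changes nothing else. Hence $\nabla^2\EE\vp(a+NI)=\EE[r^2\nabla^2\vp(a+NI)]$, and so $|\nabla^2S^*\vp|\le(1-\gamma)\eps^2$ for $x\ge3N$. On $[0,5N)$ we have $S^*\vp=O(\eps^2)$ by \eqref{e:phi}. Redefine $S^*\vp$ on $[0,3N)$ by linear extrapolation along residue classes. This changes it by $O(\eps^2)$, and the new function satisfies the hypotheses of \eqref{e:dual} with $A=1-\gamma$ and $A'=C\eps$. Therefore
\[
[Sg]_2\le(1-\gamma)[g]_2+C\eps(M_-+M_+)(g).
\]

4. \emph{Smoothing by convolution.} Put $[g]=[g]_0+[g]_1+[g]_2$. We claim that for each $s>0$, once $\eps$ is small enough,
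\begin{equation}\label{e:smooth}
2M_-(f*g)\le s(M_-+M_+)(g)+C_s[g],\qquad g\in\cM.
\end{equation}
For $t\ge\eps$, separating the sums with $\hat x<t$ from the others gives
\[
M_-(f*g)\le f(\{\hat x<t\})M_-(g)+t^{-\theta}\|f*g\|_0,\qquad f(\{\hat x<t\})\le(2t)^\theta K_2.
\]
Let $k_m$ be the convolution square of the uniform law on $\{0,N,\dots,(m-1)N\}$. Then $\|f-f*k_m\|_0\le K_3(2m\eps)^\theta$. Averaging a function bounded by $1$ against $k_m$ produces a function $\phi$ with $|\nabla\phi|\le2/m$ and $|\nabla^2\phi|\le4/m^2$. So by \eqref{e:dual},
\[
\|f*g\|_0\le\|f-f*k_m\|_0\|g\|_0+\|k_m*g\|_0\le K_3(2m\eps)^\theta\|g\|_0+C\big(1+(m\eps)^{-2}\big)[g].
\]
To obtain \eqref{e:smooth}, choose $t$ small, then $t'$ small, and take $m=\lceil t'/\eps\rceil$.

5. \emph{Strong seminorms.} For each $s>0$ we have $1+\hat x\le s\hat x^2+C_sw$. Also $M_+(f*g)\le M_+(g)+\ip{|g|,2\hat x+K_1}$. With \eqref{e:Smom}, \eqref{e:Sw} and \eqref{e:smooth}, we find for some $K_0\ge1$ that
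\begin{align*}
M_+(\cK g)&\le(3-\tfrac\gamma2)M_+(g)+K_0M_-(g),\\
M_-(\cK g)&\le\tfrac52M_-(g)+s(M_-+M_+)(g)+C_s[g].
\end{align*}
Let $M_*=M_-+M_+/(8K_0)$ and $s=\gamma/(32K_0)$. Using also \eqref{e:D}, we obtain for all $g\in\cM$ that
\[
M_*(\cK g)\le(3-\tfrac\gamma4)M_*(g)+C[g],\qquad D(\cK g)\le(3-\tfrac\tau2)D(g)+CM_*(g).
\]
In particular $\cK$ is uniformly bounded.

For $g\in\cM_0$, the seminorms $[\cdot]_0,[\cdot]_1,[\cdot]_2,M_*,D$ now satisfy a triangular system of inequalities, apart from remainders $C\eps^\theta M_*(g)$. The diagonal coefficients are at most $3-\min(\tau/2,\gamma/4)$. Triangular summation gives the norm, and the remainders are absorbed when $\eps$ is small.
\end{proof}

\section{The attracting manifold}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
1. \emph{Parameters.} Take $J$ from section~\ref{s:rank}. Let $C_j$ be the set of sizes whose rank has type $j$ in some block. Assign $\vartheta_j$ to these ranks and $\vartheta_0$ to all others, and let $b$ be the law of section~\ref{s:law}. Lemma~\ref{l:S} gives the stated properties of $b$.

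We will choose first $\sigma$ small, then $q$ large, and then $\rho_0$ large. The number $\tau=\alpha^2/4$ does not depend on $\sigma$. Hence the constants in Lemmas~\ref{l:absorb} and \ref{l:contract} are independent of all three choices. Put $\lambda=\frac12\min(\lambda_1,\lambda_2)$.

2. \emph{Coordinates.} Each $f\in\cM$ with $\ip{f,1}=1$ and $\ip{f,x}=\rho$ can be written uniquely as
\[
f=\sum_lp_le_l+g,\qquad p=\Pi f,\quad g\in\cM_0.
\]
In these variables \eqref{e:f} reads
\[
\dot p=V(p)+\cE(f),\qquad\dot g=G(p,g):=\cQ(f)-\sum_l(\Pi\cQ(f))_le_l.
\]
By Lemma~\ref{l:err}, $\cE$ and $\cE'$ are bounded on $\cA$ by $C_L/q$. Given $\sigma$, we take $q$ so large that on $\cA$ we have $|\cE|_1\le\sigma^3/K$, and that the contribution of $\cE$ to $(\dot y,\dot v)$ has $C^1$ norm at most $\sigma^3$ where $|v|\le r_0$.

For $g_1\in\cM_0$ we have $G_g\,g_1=(\cK-3)g_1-\sum_l(\cE'(f)g_1)_le_l$. So for large $q$, Lemma~\ref{l:contract} gives
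\begin{equation}\label{e:G}
\mu(G_g)\le-\lambda_2,\qquad\|G_p\|\le C,\qquad\|g\|\le C\qquad\text{on }\cA,
\end{equation}
where $p$ is measured in $\ell^1$. We now use the coordinates $y$ and $U=(v,g)$, where $p=\Psi(y,v)$, with the norm $\|U\|=|v|+\sigma\|g\|$.

3. \emph{Modification outside $B$.} Choose $s_1>0$ so small that $y'=y+s_1(y-y^0)$ lies in $\Delta$ for all $y\in B':=B_{s_1}$. Let $a(y)\ge0$ be smooth and vanish on $B$. Add to the right-hand side of \eqref{e:f} the term
\begin{equation}\label{e:mod}
\sigma a(y)\Big(\sum_l\Psi_l(y',0)e_l-f\Big).
\end{equation}
It has the form \eqref{e:relax}, so $\cA$ and $\cA'$ remain invariant while $y\in B'$. It adds $-\sigma ag$ to $\dot g$, a term of $C^1$ norm $O(\sigma)$ to $\dot v$, and
\[
\sigma a(y)\,\frac{\ip{(n^*)^2}}{\ip{n^*n}}\,s_1(y-y^0)
\]
to $\dot y$. Since $\nu\le C\sigma$, we can fix $a$ independently of $\sigma$, and so large on $\partial B'$ that $\dot y$ points uniformly outward there whenever $|v|=O(\sigma)$ and $\sigma$ is small.

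4. \emph{The invariant graph.} By Lemma~\ref{l:normal}, the modified system satisfies
\[
D^+|v|\le-\lambda_1|v|+C(\sigma+|v|^2).
\]
Fix $R\ge R_0$ so that the right-hand side is negative at $|v|=R\sigma$ for small $\sigma$, and let
\[
\cT=\{(y,U):\ y\in B',\ |v|\le R\sigma,\ f\in\cA\}.
\]
For fixed $y$, $f$ is an affine function of $U$. So the sections of $\cT$ are convex, and they contain $0$. The vector field is smooth in $(y,v)$ and polynomial in $g$, and hypothesis (i) of Lemma~\ref{l:graph} has just been verified.

We check hypothesis (ii) using Lemma~\ref{l:normal} and \eqref{e:G}. In the norm chosen for $U$, the derivatives of $\dot y$ and $\dot v$ with respect to $g$ are $O(\sigma^3/\sigma)$. The derivatives of $\dot g$ with respect to $y$ and $v$ are $O(\sigma)$. Thus on $\cT$,
\[
\|\cF_y\|+\|\cF_U\|+\|\cG_y\|\le C\sigma,\qquad
\cG_U=\begin{pmatrix}\Lambda(y)&0\\0&G_g\end{pmatrix}+O(\sigma).
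\]
For small $\sigma$, the lemma therefore applies with $\beta=C\sigma$. It yields $\Phi$ with $\|D\Phi\|\le C\sigma$.

For $y\in B$, let $\Gamma(y)$ be the measure with coordinates $(y,\Phi(y))$. Since $y$ is a smooth function of $f$, $\Gamma$ is a $C^1$ embedding. The states with $U=0$ lie in $\cA'$, so
\begin{equation}\label{e:third}
\Gamma(B)\subset\cA'.
\end{equation}
The term \eqref{e:mod} vanishes over $B$. Thus assertion (i) of the theorem holds with $Y(y)=\nu^{-1}\cF(y,\Phi(y))$. The bounds on $\cR_1$, $\cE$ and $D\Phi$ give
\[
\|Y-\hat X\|_{C^1(B)}\le C\sigma^2/\nu\le C\sigma.
\]
So for small $\sigma$, $Y$ points inward, $\|Y-X\|_{C^1(B)}<\delta$ and $\nu<\delta$. Furthermore $\Gamma(y)(C_j)$ is the $j$th component of $\ip\beta=c_*y+O(\sigma)$. Since $1-c_*=3\alpha$, this proves (ii).

5. \emph{Global attraction.} Let $f(t)$ solve the unmodified equation in $\cS_\rho$. By Lemma~\ref{l:absorb} it enters $\cA$. By Lemma~\ref{l:global} it lies in $\cT$, with $y(t)\in B_{-s_0}$, for all large $t$. There it also solves the modified equation. After a shift of time, Lemma~\ref{l:graph} gives
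\[
\|U-\Phi(y)\|\le\eta e^{-\lambda t/2},\qquad|\dot y-\nu Y(y)|\le C\eta e^{-\lambda t/2},
\]
where $\eta=\|U(0)-\Phi(y(0))\|$.

Extend $Y$ to the plane $\Sigma y=1$ by composing it with the nearest-point projection onto $B$. For small $\sigma$, the Lipschitz constant of $\nu Y$ is at most $\lambda/4$. Let $y^T$ solve $\dot y^T=\nu Y(y^T)$ with $y^T(T)=y(T)$. Gronwall's inequality, applied backward in time, gives
\begin{equation}\label{e:track}
|y^T(t)-y(t)|\le C\eta\int_t^Te^{\lambda(t'-t)/4}e^{-\lambda t'/2}\,dt'\le C\eta e^{-\lambda t/2},\qquad0\le t\le T.
\end{equation}
A subsequence of $y^T$ converges, as $T\to\infty$, to a solution $y^\infty$ that obeys the same bound. As $y(t)\in B_{-s_0}$, we have $y^\infty(t)\in B$ for large $t$. For fixed $\rho$ our norms are equivalent to that of $\cM$, so (iii) holds with $\lambda_0=\lambda/2$.

6. \emph{Stability.} Let $\mathcal Z$ be an asymptotically stable compact invariant set of $Y$. It lies in the interior of $B$. Every point of $\Gamma(\mathcal Z)$ has a past trajectory in $\cT$. Hence the four inequalities that define $\cA$, and the inequality $|v|\le R\sigma$, are strict there. They involve continuous functionals, so $\cT$ contains a neighborhood of $\Gamma(\mathcal Z)$ in $\cS_\rho$.

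A solution starting close to $\Gamma(\mathcal Z)$ stays in $\cT$ with $y\in B$, because $\dot y=\nu(\hat X+O(\sigma))$ points inward on $\partial B$. It has small $\eta$. By \eqref{e:track} it stays close to, and is asymptotic to, the image of an orbit of $\nu Y$ that starts close to $\mathcal Z$. This proves (iv).
\end{proof}

\section{Equilibria, periodic orbits and strange attractors}\label{s:cor}

\begin{proof}[Proof of Theorem~\ref{t:cor}]
By Theorem~\ref{t:main}(iii), all equilibria and periodic orbits in $\cS_\rho$ lie on $\Gamma(B)$. Moreover, every solution has the same limit set as some solution on $\Gamma(B)$.

For (a), take $d=1$ and let $X$ have exactly $2k-1$ zeros, all simple. For small $\delta$ the same is true of $Y$. The zeros are alternately stable and unstable, and the outer ones are stable. Now apply (iv).

For (c), move a trapping neighborhood of the attractor into the interior of $B$ by an affine map. Outside it, interpolate the vector field with $y^0-y$. Hyperbolic attractors are structurally stable: every $C^1$-close vector field has a nearby attractor on which its flow is orbit equivalent to the given one (see \cite[\S18.2]{KH}). Again apply (iv).

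For (b), take $d=2$ and $\vartheta_0=\vartheta_2=1$, so that $2/\gamma_0=6$. Choose $\vartheta_1$ so concentrated near $0$ and $1$ that $2/\gamma_1>A+1$. This fixes $\gamma$, $K_1$ and $K_5$. Choose $\delta'>0$ with $K_5^{2/3}(4\delta')^{1/3}<\gamma/4$.

Let $B$ come within $\delta'/2$ of the vertices $\mathbf e_0$ and $\mathbf e_1$ of $\Delta$. On the unit disc, consider the field given in polar coordinates by $\dot r=r(r_1^2-r^2)$ and unit angular velocity, where $0<r_1<1$. Transport it to $B$ by a diffeomorphism to obtain $X$. For $r_1$ close to $1$, the limit cycle passes within $\delta'$ of both vertices. The field $X$ has a hyperbolic source, and a hyperbolic limit cycle that attracts all other points. This phase portrait persists for $Y$ when $\delta<\delta'$ is small. With (iii) and (iv), this proves everything except the bounds on $x_{\rm av}$.

For small $\delta$, the cycle of $Y$ passes within $2\delta'$ of $\mathbf e_j$, for $j=0,1$. The periodic solution therefore spends a time interval of length at least $c'/\delta$ within $3\delta'$ of $\mathbf e_j$, where $c'>0$ does not depend on $\delta$. On this interval $f(C_j)\ge1-4\delta'$, by (ii). From \eqref{e:M2}, \eqref{e:third} and H\"older's inequality we get, for large $\rho$,
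\[
|\dot M_+-2+\gamma_jM_+|\le K_5^{2/3}(4\delta')^{1/3}+C\eps\le\gamma/2.
\]
Since $M_+\le K_1$, it follows for small $\delta$ that $|M_+-2/\gamma_j|<1$ at the end of the interval. As $x_{\rm av}=\rho M_+$, the proof is complete.
\end{proof}

\end{document}
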